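\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hol}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dg}{\partial_\gamma}
\newcommand{\pt}{\smallskip\noindent$\bullet$\,\,\,}


\begin{document}

\title{An elementary proof of the Belishev--Korikov characterization of Dirichlet-to-Neumann maps of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.I.~Belishev and D.V.~Korikov found seven conditions which hold for an
operator on a closed curve $\Gamma$ exactly when it is the
Dirichlet-to-Neumann map of a compact orientable Riemannian surface
bounded by $\Gamma$. They obtain the surface as the spectrum of a Banach
algebra, and its complex structure from the Bishop--Aupetit--Wermer
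theorem.

We give a short proof of the full characterization which uses no analytic
structure theorem. Two of the seven conditions produce a division operator
at each interior point of the spectrum, and the geometric series of this
operator is a local parametrization of the surface.
\end{abstract}

\subsubsection*{0.\,\,Introduction}

\pt By a {\it surface} we mean a compact connected orientable
two-dimensional Riemannian manifold $(M,g)$ with connected boundary
$\Gamma$, all objects being $C^\infty$-smooth. For a smooth function $f$ on
$\Gamma$, let $u^f$ be its harmonic extension to $M$. The
Dirichlet-to-Neumann map ({\it DN-map}) of the surface is
$$
\Lambda_g f:=\partial_\nu u^f|_\Gamma ,
$$
where $\nu$ is the exterior unit normal.

M.~Lassas and G.~Uhlmann \cite{LU} proved that $\Lambda_g$ determines the
conformal class of the surface. M.I.~Belishev \cite{B} derived this from
the observation that $\Lambda_g$ determines the algebra of boundary values
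of holomorphic functions, and that $M$ is the spectrum of this algebra.

\pt A different question is which operators are DN-maps. G.M.~Henkin and
V.~Michel \cite{HM} answered it by methods of several complex variables.
Belishev and Korikov \cite{BK} gave an algebraic answer, which is Theorem
\ref{main} below; see \cite{BK2} for a version in terms of the Hilbert
transform. Their work is the closest to ours, and all our comparisons refer
to the text \cite{BK}. From it we keep the statement, the choice of the
spectrum as the underlying space, the boundary coordinates, the outline of
the necessity proof, and the roles of conditions {\bf ii}, {\bf iv},
{\bf vii} in identifying the operator. None of its results is assumed.

The main change concerns the interior of the spectrum. In \cite{BK} it is
treated by the theorem of Bishop, Aupetit and Wermer \cite{Bishop,AW},
together with a perturbation argument which shows that this theorem reaches
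every interior point. We write the charts down explicitly instead (Lemma
\ref{interior}). Two known ideas are combined for this. One is the usual
proof that a normal Noetherian local domain of dimension one is a discrete
valuation ring \cite[Ch.~I, \S2]{Serre}. The other is Gleason's power series
construction at a finitely generated maximal ideal \cite{Gleason}, in its
simplest case. The point is that conditions {\bf ii} and {\bf v} are just
what is needed to join them.

The rest of the argument also shortens. The matrix analysis by which
\cite{BK} identifies the algebra becomes two linear dependences, and no
covering surfaces or Euler characteristics are needed. We also verify that
distinct points of $\Gamma$ remain distinct in the spectrum (Lemma
\ref{distinct}), which is left implicit in \cite{BK}.

\pt Section 1 states the theorem and the textbook facts that we use.
Necessity is proved in Section 2, and sufficiency in Section 3.

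\subsubsection*{1.\,\,Main result}

\pt Fix a smooth closed curve $\Gamma$ (diffeomorphic to a circle) with a
length element $d\gamma$ and a unit tangent field $\gamma$. A surface
bounded by $\Gamma$ is required to induce $d\gamma$ on it. Let $\Lambda$ be
a linear operator in $C^\infty(\Gamma;\R)$; no continuity is assumed. Extend
it to $C^\infty(\Gamma;\C)$ by complex linearity and put
$$
\Upsilon:=\Lambda+i\dg,\qquad \A:={\rm Ker}\,\Upsilon,\qquad
\Upsilon_{\eta,z}\zeta:=\Upsilon\frac{\zeta}{\eta-z}
\quad(z\notin\eta(\Gamma)).
$$
Numbers are identified with constant functions. The inverse of $\dg$ on
functions with zero mean is denoted by $J$.

\begin{Theorem}[Belishev, Korikov]\label{main}
For $\Lambda$ to be the DN-map of a surface, the following conditions are
necessary and sufficient.

\smallskip\noindent{\bf i.}\, $\A$ contains $1$ and is closed under
multiplication.

\smallskip\noindent{\bf ii.}\, Let $\zeta=\zeta_1/\zeta_2$ be smooth, with
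$\zeta_1,\zeta_2\in\A$. If $P(\zeta)\in\A$ for some polynomial $P$ of degree
at least $1$, then $\zeta\in\A$.

\smallskip\noindent{\bf iii.}\, Every smooth function in the uniform closure
of $\A$ belongs to $\A$.

\smallskip\noindent{\bf iv.}\, The operator $\dg+\Lambda J\Lambda$ has finite
rank on $C^\infty(\Gamma;\R)$.

\smallskip\noindent{\bf v.}\, For all $\eta\in\A$ and
$z\in\C\setminus\eta(\Gamma)$,
$$
\dim\Upsilon_{\eta,z}\A=\frac1{2\pi i}\int_\Gamma
\frac{\dg\eta}{\eta-z}\,d\gamma .
$$

\noindent{\bf vi.}\, Each $x\in\Gamma$ admits a function $\eta_x\in\A$ and a
neighborhood $U_x\subset\C$ of $\eta_x(x)$, diffeomorphic to an open disk,
with these properties:
\begin{enumerate}
\item $\dg\eta_x(x)\ne0$; at each point of $\Gamma$ some derivative
$\dg^k\eta_x$, $k\geqslant1$, is nonzero; and $\eta_x$ takes each value at
most finitely many times;
\item $U_x\setminus\eta_x(\Gamma)$ has two components, with
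$\Upsilon_{\eta_x,z}1=0$ for $z$ in one of them and
$\Upsilon_{\eta_x,z}1\ne0$ for $z$ in the other;
\item for all $z\in U_x$ and $\zeta\in\A$ there is $c\in\C$ such that
$(\zeta-c)/(\eta_x-z)\in\A$.
\end{enumerate}

\noindent{\bf vii.}\, $\Lambda\log|\zeta|=\dg\arg\zeta$ whenever $\zeta$ and
$1/\zeta$ both lie in $\A$.
\end{Theorem}

As in \cite{BK}, the denominators in {\bf ii} and {\bf vi}.3 may have zeros:
$\zeta=\zeta_1/\zeta_2$ means that $\zeta_2\not\equiv0$ and
$\zeta_1=\zeta\zeta_2$. Condition {\bf iv} presupposes that $J\Lambda$ is
defined, i.e., that every $\Lambda f$ has zero mean.

\pt When {\bf i} holds, three of the conditions can be restated. For real
$f_1,f_2$, the inclusion $f_1+if_2\in\A$ means that $\Lambda f_1=\dg f_2$
and $\Lambda f_2=-\dg f_1$. As $\Lambda1=0$, this gives
$\Re\A={\rm Ker}\,(\dg+\Lambda J\Lambda)$. So {\bf iv} says that
\begin{equation}\label{iv}
\Re\A\ \text{ has finite codimension in }\ C^\infty(\Gamma;\R).
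\end{equation}
The kernel of $\Upsilon_{\eta,z}$ in $\A$ is $(\eta-z)\A$. So {\bf v} says
that
\begin{equation}\label{v}
\dim\A/(\eta-z)\A={\rm wind}(\eta,z),
\end{equation}
where the right-hand side is the winding number of the curve $\eta$ about
$z$. Finally, {\bf vi}.3 says that
\begin{equation}\label{vi}
\A=\C+(\eta_x-z)\A\qquad\text{for all } z\in U_x .
\end{equation}

\pt Besides the Dirichlet problem, isothermal coordinates, Poincar\'e
duality and the first notions of Gelfand theory, we use four standard facts.

\smallskip\noindent{\bf (F1)}\, Let $w$ be holomorphic on one side of a
smooth arc and continuous up to the arc. If its restriction to the arc is
smooth, then $w$ is smooth up to the arc \cite[\S6.4]{GT}. If this
restriction is zero, then $w\equiv0$ (extend by zero and use Morera's
theorem).

\smallskip\noindent{\bf (F2)}\, On a noncompact Riemann surface there is a
holomorphic function whose zeros form a prescribed finite set and have
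prescribed multiplicities \cite[26.5]{Forster}.

\smallskip\noindent{\bf (F3)}\, Let a closed piecewise smooth plane curve pass
through a point exactly once, smoothly and with nonzero velocity. Then each
small disk centered at this point meets the curve in one smooth arc, which
cuts the disk in two. The winding number on the left part exceeds the one on
the right part by $1$.

\smallskip\noindent{\bf (F4)}\, In a finite-dimensional commutative unital
algebra, each maximal ideal is annihilated by a nonzero element. (The algebra
is a product of local algebras with nilpotent maximal ideals
\cite[Ch.~8]{AM}. In the relevant factor, take an element of the last
nonzero power of the maximal ideal.)

\subsubsection*{2.\,\,Necessity}

\pt Let $(M,g)$ be a surface bounded by $\Gamma$. Orient it so that the frame
$(\nu,\gamma)$ is positive; then $M$ lies to the left of $\Gamma$. Attaching
an open collar and extending $g$, we embed $M$ in a noncompact Riemann
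surface $X$. Let $\Hol(M)$ be the algebra of smooth functions on $M$ which
are holomorphic in the interior, and let $\B:=\Hol(M)|_\Gamma$. By the
maximum principle, the trace map $\Hol(M)\to\B$ is an isomorphism of
algebras. In particular, invertible elements of $\B$ extend to functions
without zeros.

The following lemma serves both halves of the proof. Its content is known:
for (a) see \cite{B}, for (c) see \cite{Wermer}, and the duality argument is
a standard one (cf.\ \cite[Section 2]{K}).

\begin{Lemma}\label{surface}
{\rm(a)} ${\rm Ker}\,(\Lambda_g+i\dg)=\B$.

\noindent{\rm(b)} $\Lambda_g\log|\zeta|=\dg\arg\zeta$ for every invertible
$\zeta\in\B$.

\noindent{\rm(c)} There are invertible $\zeta_1,\dots,\zeta_r\in\B$ such that
$$
C^\infty(\Gamma;\R)=\Re\B+\R\log|\zeta_1|+\dots+\R\log|\zeta_r| .
$$
\end{Lemma}

\begin{proof}
(a) Let $w$ be the harmonic extension of $\zeta$. The form $\bar\partial w$
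is antiholomorphic, and it vanishes at a point of $\Gamma$ exactly when
$\partial_\nu w+i\dg w=(\Lambda_g+i\dg)\zeta$ does. By (F1), it vanishes on
$\Gamma$ if and only if it vanishes on $M$.

(b) If $w\in\Hol(M)$ extends $\zeta$, then $\log|w|$ is harmonic. The claim
is the Cauchy--Riemann equation on $\Gamma$ for local branches of $\log w$.

(c) We first show that the classes of the closed forms $\star du^f$ fill
$H^1(M;\R)$. By Poincar\'e duality, a linear functional on this space has the
form $[\phi]\mapsto\int_M\sigma\wedge\phi$, where $\sigma$ is a closed
$1$-form vanishing near $\Gamma$. Solve the Dirichlet problem
$d\star(\sigma-dv)=0$, $v|_\Gamma=0$. The form $\omega:=\sigma-dv$ defines
the same functional, and its pull-back to $\Gamma$ is zero. If the functional
annihilates all $[\star du^f]$, then
$$
0=\int_M\omega\wedge\star du^f=\int_M du^f\wedge\star\omega
=\int_\Gamma f\star\omega\qquad\text{for all } f .
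$$
Then the holomorphic form $\omega+i\star\omega$ vanishes on $\Gamma$, so
$\omega=0$ by (F1), and the functional is zero.

Now take a basis $L_1,\dots,L_r$ of $H_1(M;\mathbb Z)$, and choose $f_j$ with
$\int_{L_k}\star du^{f_j}=2\pi\delta_{jk}$. The functions
$\exp\big(u^{f_j}+i\int\star du^{f_j}\big)$ are single-valued invertible
elements of $\Hol(M)$, and their traces $\zeta_j$ satisfy
$\log|\zeta_j|=f_j$. Given $f$, choose real $c_j$ so that
$\star du^{f-\sum c_jf_j}$ has no periods. Then $u^{f-\sum c_jf_j}$ has a
single-valued conjugate, i.e., $f-\sum c_jf_j\in\Re\B$.
\end{proof}

\pt Let $\Lambda=\Lambda_g$. Then $\A=\B$ by (a), which gives {\bf i}. Part
(b) is {\bf vii}. Every $\Lambda_gf$ has zero mean by Green's formula, and
(c) gives (\ref{iv}), i.e., {\bf iv}. By the maximum principle, a uniform
limit of elements of $\B$ is the trace of a continuous function holomorphic
in the interior. So {\bf iii} follows from (F1).

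\pt For {\bf ii}, let $w_1,w_2,w_3\in\Hol(M)$ have the traces
$\zeta_1,\zeta_2,P(\zeta)$, and put $w:=w_1/w_2$. The function
$w_2^{\deg P}(P(w)-w_3)$ lies in $\Hol(M)$ and has zero trace, so $P(w)=w_3$.
Hence $w$ is bounded, and therefore holomorphic, in the interior. Its cluster
set at a point $x\in\Gamma$ is connected and lies in the finite set
$P^{-1}(w_3(x))$, so it is one point. Thus $w$ extends continuously to $M$.
Its trace equals $\zeta$ on the set $\{\zeta_2\ne0\}$, which is dense in
$\Gamma$ by (F1), and hence everywhere. By (F1) again, $\zeta\in\B$.

\pt For {\bf v}, let $w\in\Hol(M)$ have the trace $\eta$, and let $p_k$ be the
zeros of $w-z$, with multiplicities $m_k$. Assign to a function in $\Hol(M)$
its Taylor coefficients of orders less than $m_k$ at all the $p_k$. The kernel
of this map is $(w-z)\Hol(M)$. The map is onto, because (F2) provides a
function vanishing to any given order $s<m_k$ at $p_k$ and to order $m_j$ at
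every other $p_j$. So the left-hand side of (\ref{v}) is $\sum m_k$, and the
argument principle gives (\ref{v}).

\pt For {\bf vi}, use (F2) to choose a holomorphic function $w$ on $X$ whose
only zero is a simple one at $x$, and put $\eta_x:=w|_\Gamma$. Since $w$ is
nonconstant, each $w-z$ has finitely many zeros on $\Gamma$, all of finite
order. This gives {\bf vi}.1.

Let $U_x$ be a small disk centered at $0$. By compactness,
$M\cap w^{-1}(U_x)$ lies in a neighborhood of $x$ where $w$ is a coordinate.
So $\ell:=U_x\cap\eta_x(\Gamma)$ is an arc which cuts $U_x$ into two parts
$U^\pm$, and $w$ maps $M\cap w^{-1}(U_x)$ bijectively onto $U^+\cup\ell$.
Thus $w-z$ is invertible in $\Hol(M)$ for $z\in U^-$ and is not for
$z\in U^+$. This gives {\bf vi}.2, and also {\bf vi}.3 for $z\in U^-$.

It remains to consider $z=w(p)\in U^+\cup\ell$ with $p\in M$. For
$v\in\Hol(M)$, the quotient $(v-v(p))/(w-z)$ is holomorphic in the interior.
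It is continuous on $M$ even if $p\in\Gamma$, because the differential of $v$
at $p$ is complex linear. Its trace is smooth, because the only possible zero
of $\eta_x-z$ is a simple one at $p$. By (F1) it lies in $\Hol(M)$, which
gives {\bf vi}.3.

\smallskip
{\it Thus every DN-map satisfies {\bf i}--{\bf vii}.}

\subsubsection*{3.\,\,Sufficiency}

\pt Now let $\Lambda$ satisfy {\bf i}--{\bf vii}. By {\bf i}, the closure
$\mathfrak A$ of $\A$ in the norm $\|\zeta\|=\max_\Gamma|\zeta|$ is a unital
commutative Banach algebra. Let $M$ be its spectrum. Its points, the {\it
characters}, are the nonzero bounded multiplicative linear functionals $p$ on
$\A$, and they satisfy $|p(\zeta)|\leqslant\|\zeta\|$. With the topology of
pointwise convergence on $\A$, the space $M$ is compact and Hausdorff. Put
$\hat\zeta(p):=p(\zeta)$. An element $\zeta$ is invertible in $\mathfrak A$ if
and only if $\hat\zeta$ has no zeros. The evaluations
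$\delta_x:\zeta\mapsto\zeta(x)$, $x\in\Gamma$, depend continuously on $x$ and
form a compact set $\delta_\Gamma\subset M$.

We construct charts on $M$, first off $\delta_\Gamma$ and then along it.
After that we show that $\Lambda$ is the DN-map of the resulting surface.

\pt The model for the interior charts is the unit disk, where the Taylor
coefficients of a function are obtained by repeatedly subtracting the value
at $0$ and dividing by the coordinate. We look for a function $h$ on $\Gamma$
which can play the role of the reciprocal of the coordinate.

\begin{Lemma}\label{interior}
Each $p\in M\setminus\delta_\Gamma$ has an open neighborhood
$W\subset M\setminus\delta_\Gamma$ and a homeomorphism $\tau$ of $W$ onto a
disk such that all $\hat\zeta\circ\tau^{-1}$, $\zeta\in\A$, are holomorphic.
Moreover, $\tau=\hat\alpha/\hat\beta$, where $\alpha,\beta\in\A$ and
$\hat\beta$ has no zeros in $W$.
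\end{Lemma}

\begin{proof}
{\it Step 1.} Let $\m:=\{\zeta\in\A\,|\,p(\zeta)=0\}$. Since
$p\notin\delta_\Gamma$, the functions in $\m$ have no common zero on $\Gamma$.
By compactness, the same holds for finitely many of them, say
$\zeta_1,\dots,\zeta_n$. The set
$$
\Big\{(x,c)\in\Gamma\times\C^n\ \Big|\ \sum c_j\zeta_j(x)=0\Big\}
$$
is then a smooth manifold of real dimension $2n-1$, so its projection to
$\C^n$ has measure zero. Hence some $\eta=\sum c_j\zeta_j\in\m$ has no zeros
on $\Gamma$.

{\it Step 2.} By (\ref{v}), the algebra $\A/\eta\A$ is finite-dimensional.
Applying (F4) to its maximal ideal $\m/\eta\A$, we find
$\xi\in\A\setminus\eta\A$ with $\xi\m\subset\eta\A$. So the smooth function
$h:=\xi/\eta$ satisfies
$$
h\notin\A,\qquad h\m\subset\A .
$$
Suppose that $h\m\subset\m$. Then $\eta h,\eta h^2,\dots$ all lie in $\m$, and
they are linearly dependent modulo $\eta\A$. So $P(h)\in\A$ for a nonconstant
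polynomial $P$, and {\bf ii} gives $h\in\A$, which is false. Therefore there
is $\alpha\in\m$ such that $\beta:=h\alpha\in\A$ has $p(\beta)=1$.

{\it Step 3.} Define a linear operator $S:\A\to\A$ and functionals $p_z$ by
$$
S\zeta:=h\,(\zeta-p(\zeta)),\qquad
p_z(\zeta):=\sum_{k\geqslant0}z^k\,p(S^k\zeta).
$$
We have $\|S\zeta\|\leqslant C\|\zeta\|$ with $C=2\|h\|$. So for $|z|<1/C$ the
functional $p_z$ is bounded, $p_z(\zeta)$ is holomorphic in $z$, and
$p_z(1)=1$. The identity
$S(\zeta\theta)=p(\zeta)\,S\theta+(S\zeta)\,\theta$ gives, by induction on
$k$,
$$
p\big(S^k(\zeta\theta)\big)=\sum_{j=0}^k p(S^j\zeta)\,p(S^{k-j}\theta).
$$
Thus $p_z$ is multiplicative, and $z\mapsto p_z$ is a continuous map into $M$
with $p_0=p$. Fix $\varepsilon\in(0,1/C)$ so small that $p_z\notin\delta_\Gamma$
and $p_z(\beta)\ne0$ for $|z|<\varepsilon$. Put
$$
W:=\{q\in M\ |\ |q(\alpha)|<\varepsilon|q(\beta)|\},\qquad
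\tau(q):=q(\alpha)/q(\beta).
$$
The set $W$ is open, and $\tau$ is continuous on it.

Since $p(\alpha)=0$ and $S\alpha=\beta$, we have $p_z(\alpha)=z\,p_z(\beta)$.
So $p_z\in W$ and $\tau(p_z)=z$ for $|z|<\varepsilon$. Conversely, let
$q\in W$. Applying $q$ to the identity
$\beta\,(\zeta-p(\zeta))=\alpha\,S\zeta$, we get
$$
q(\zeta)=p(\zeta)+\tau(q)\,q(S\zeta),\qquad\zeta\in\A .
$$
After $k$ iterations of this relation the remainder is at most
$(\varepsilon C)^k\|\zeta\|$ in modulus, so $q=p_{\tau(q)}$. Hence $\tau$ is a
homeomorphism of $W$ onto $\{|z|<\varepsilon\}$ with inverse $z\mapsto p_z$.
\end{proof}

Each coordinate $\tau$ is a quotient of functions $\hat\zeta$, so it is
holomorphic in every other such chart. Thus $M\setminus\delta_\Gamma$ is a
one-dimensional complex manifold on which all $\hat\zeta$, $\zeta\in\A$, are
holomorphic.

\pt We turn to the boundary. Fix $x\in\Gamma$ and write $\eta=\eta_x$,
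$U=U_x$. A character $q$ with $q(\eta)=z$ annihilates $(\eta-z)\A$. For
$z\in U$ this determines $q$, by (\ref{vi}). So
\begin{equation}\label{inj}
\hat\eta\ \text{ is injective on }\ \hat\eta^{-1}(U).
\end{equation}

\begin{Lemma}\label{distinct}
If $y\in\Gamma$ and $y\ne x$, then $\eta(y)\ne\eta(x)$.
\end{Lemma}

\begin{proof}
Suppose that $\eta(y)=\eta(x)$. The points $x,y$ divide $\Gamma$ into arcs
$\Gamma_1,\Gamma_2$, and the restrictions of $\eta$ to them are closed curves.
Their winding numbers $n_1(z),n_2(z)$ are constant on each of the two
components of $U\setminus\eta(\Gamma)$.

Since $\dg\eta(x)\ne0$, there is an open arc $I\subset\Gamma_1$ near $x$ which
$\eta$ embeds smoothly in $U$. The smooth real functions supported in $I$ form
an infinite-dimensional space. By (\ref{iv}), it contains a nonzero function
$\Re\zeta$ with $\zeta\in\A$. Take $x_1\in I$ with $\Re\zeta(x_1)\ne0$. If
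$\eta(x')=\eta(x_1)$, then $\zeta(x')=\zeta(x_1)$ by (\ref{inj}), so $x'\in I$,
and so $x'=x_1$. Thus $\eta$ passes through $\eta(x_1)$ only once.

By (F3), near $\eta(x_1)$ there are two points of $U\setminus\eta(\Gamma)$ at
which the values of $n_1$ differ and those of $n_2$ agree. They lie in
different components, so $n_2$ is constant on all of
$U\setminus\eta(\Gamma)$. But the same construction on $\Gamma_2$ gives two
points at which the values of $n_2$ differ. This is a contradiction.
\end{proof}

Since $x$ was arbitrary, $x\mapsto\delta_x$ is injective, and we identify
$\Gamma$ with $\delta_\Gamma$.

By Lemma \ref{distinct} and (F3), a small disk $D\subset U$ centered at
$\eta(x)$ is cut by the arc $\ell:=D\cap\eta(\Gamma)$ into a left part $D^+$
and a right part $D^-$. On $D^+\cup D^-$ the winding number takes only the
values $0$ and $1$, by (\ref{v}) and (\ref{vi}). So it is $1$ on $D^+$ and $0$
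on $D^-$. For $z\notin\eta(\Gamma)$, (\ref{v}) and {\bf iii} give
$$
{\rm wind}(\eta,z)=0\iff\frac1{\eta-z}\in\A\iff\frac1{\eta-z}\in\mathfrak A
\iff z\notin\hat\eta(M).
$$
Together with (\ref{inj}), this shows that
\begin{equation}\label{chart}
\hat\eta:\ \hat\eta^{-1}(D)\to D^+\cup\ell
\end{equation}
is a continuous bijection, under which the points of $\Gamma$ correspond to
those of $\ell$. It is a closed map because $M$ is compact, and hence it is a
homeomorphism. We take it as the chart at $x$.

\pt Off $\Gamma$ the map (\ref{chart}) is holomorphic and injective, so it is
compatible with the charts of Lemma \ref{interior}. For $\zeta\in\A$, the
function $\hat\zeta\circ\hat\eta^{-1}$ is therefore holomorphic in $D^+$. It
is continuous up to $\ell$, and on $\ell$ it equals the smooth function
$\zeta\circ\eta^{-1}$. By (F1) it is smooth up to $\ell$. Taking
$\zeta=\eta_y$, $y\in\Gamma$, we see that the boundary charts are smoothly
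compatible with each other.

So $M$ is a compact smooth manifold with boundary $\Gamma$ and with a complex
structure. It lies to the left of $\Gamma$, and $\hat\zeta\in\Hol(M)$ for all
$\zeta\in\A$. It is also connected. Indeed, $\Gamma$ is connected, and on a
component without boundary all $\hat\zeta$ would be constant, whereas these
functions separate the points of $M$.

Glue the Euclidean metrics of the charts by a partition of unity, and multiply
the result by a positive function so that it induces $d\gamma$ on $\Gamma$.
We obtain a surface $(M,g)$ with the same complex structure. In the notation
of Section 2, $\A\subset\B$.

\pt We claim that $\A=\B$. An element of $\B$ with zero real part is constant.
So taking real parts embeds $\B/\A$ in $C^\infty(\Gamma;\R)/\Re\A$, and
$\dim\B/\A<\infty$ by (\ref{iv}). Let $\theta\in\B$ and $\eta=\eta_x$ for some
$x$. Each of the sequences
$$
\theta,\ \theta^2,\ \theta^3,\dots\qquad\text{and}\qquad
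\theta,\ \eta\theta,\ \eta^2\theta,\dots
$$
is linearly dependent modulo $\A$. Hence $P(\theta)\in\A$ and
$Q(\eta)\theta\in\A$ for some polynomials with $\deg P\geqslant1$ and $Q\ne0$.
The function $Q(\eta)\in\A$ has finitely many zeros by {\bf vi}.1. So $\theta$
is a smooth quotient of two elements of $\A$, and {\bf ii} gives
$\theta\in\A$.

\pt Since $\A=\B$, condition {\bf vii} and Lemma \ref{surface}(b) give
$$
\Lambda\log|\zeta|=\dg\arg\zeta=\Lambda_g\log|\zeta|
$$
for every invertible $\zeta\in\B$. The functions $\log|\zeta|$ include every
$\Re\theta=\log|\exp\theta|$, $\theta\in\B$. By Lemma \ref{surface}(c), their
real linear span is all of $C^\infty(\Gamma;\R)$. Hence $\Lambda=\Lambda_g$.

\smallskip
{\it Thus {\bf i}--{\bf vii} imply that $\Lambda$ is a DN-map}, and the proof
of Theorem \ref{main} is complete.

\end{document}
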